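\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\Hh}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\title[Closed quasi-contact metric manifolds]{Closed quasi-contact metric manifolds\\ above dimension five}
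\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the closed quasi-contact metric $7$-manifolds that are not contact metric. They are sphere bundles over orbifold Riemann surfaces, with a Sasakian structure deformed by a bundle-valued holomorphic $1$-form. It follows that on a closed $7$-manifold whose Betti numbers differ from those of every product $\Sigma_\gamma\times S^5$, and in particular on $S^7$, every quasi-contact metric structure is contact metric. In all dimensions greater than $5$, we reach the same conclusion for closed manifolds whose Reeb flow has no nonconstant smooth first integral. This last statement fails in dimension $5$.
\end{abstract}
\maketitle

\section{Introduction}

The Riemannian cone over an almost contact metric manifold $(M^{2n+1},\varphi,\xi,\eta,g)$ is almost Hermitian, and it is almost K\"ahler exactly when $M$ is contact metric. One calls $M$ \emph{quasi-contact metric} when the cone satisfies the weaker quasi-K\"ahler equation
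\[
(\nabla_XJ)Y+(\nabla_{JX}J)JY=0.
\]
This class was introduced by Tashiro \cite{Tashiro} and taken up again by Kim, Park and Sekigawa \cite{KPS}. The form $\eta$ is still a contact form, with Reeb field $\xi$; see \cite[Corollary~2.5]{CDN}. As in \cite{CDN}, a quasi-contact metric structure that fails to be contact metric is called \emph{strict}.

The basic problem is to decide when the two notions agree. They do in dimension $3$. Cappelletti-Montano and De Nicola \cite{CDN} recently found the first strict structures, on Sasaki--Einstein $5$-manifolds such as $S^5$, together with incomplete ones in higher dimensions. Guided by the rigidity of nearly Sasakian manifolds \cite{DNDY}, they asked whether completeness excludes strict structures above dimension $5$. Earlier rigidity results, such as those in \cite{HM}, rely on curvature assumptions.

Here we solve the problem for closed manifolds of dimension $7$, the first dimension left open, by determining all the strict structures. They are described by holomorphic data on a curve. An \emph{admissible triple} $(\Sigma,\V,\alpha)$ consists of a closed orbifold Riemann surface $\Sigma$, a Hermitian holomorphic orbibundle $\V\to\Sigma$ of rank $3$, and a holomorphic $1$-form $\alpha$ on $\Sigma$ with values in $\Lambda^2\V^*$. Two conditions are imposed. First, the local groups act freely on the unit spheres of $\V$; they need not act effectively on $\Sigma$. Second, the Chern curvature of $\V$ satisfies
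\begin{equation}\label{eq:admissible}
\bigl(R^\V(u,\bar u)v,v\bigr)+|\alpha(u)(v,\cdot)|^2<0
\end{equation}
for all nonzero $u\in T^{1,0}\Sigma$ and $v\in\V$. Section~\ref{sec:models} defines an explicit quasi-contact metric structure on the sphere bundle of $\V$. We denote the resulting manifold by $M(\Sigma,\V,\alpha)$.

\begin{theorem}\label{thm:main}
A closed quasi-contact metric $7$-manifold is strict if and only if it is isomorphic to $M(\Sigma,\V,\alpha)$ for an admissible triple with $\alpha\neq0$.
\end{theorem}

Such triples exist, so the question in \cite{CDN} has a negative answer. The substance of the theorem is the opposite implication, which assumes nothing about curvature, symmetry or the zeros of the tensors involved. It shows that the expected rigidity does hold outside a narrow class of manifolds.

\begin{corollary}\label{cor:topology}
Let $M^7$ be a closed strict quasi-contact metric manifold.
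\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item $M$ is fibred over an orbifold Riemann surface by totally geodesic quotients of the unit sphere $S^5$, and its Reeb flow is periodic.
\item The structure can be deformed to a Sasakian one through quasi-contact metric structures with the same contact form.
\item The Betti numbers of $M$ are those of $\Sigma_\gamma\times S^5$, where $\Sigma_\gamma$ is a closed oriented surface.
\end{enumerate}
In particular, on a closed $7$-manifold with $b_2\neq1$ or $b_3\neq0$, every quasi-contact metric structure is contact metric.
\end{corollary}

Thus the strict structures on $S^5$ have no counterpart on $S^7$ or on any exotic $7$-sphere. Our second theorem gives a dynamical obstruction that is valid in all higher dimensions.

\begin{theorem}\label{thm:integrals}
Let $M$ be a closed quasi-contact metric manifold of dimension greater than $5$. If every smooth function invariant under the Reeb flow is constant, then $M$ is contact metric.
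\end{theorem}

The hypothesis holds whenever the Reeb flow has a dense orbit, for instance when it is Anosov. The bound on the dimension is sharp: unit tangent bundles of closed hyperbolic $3$-manifolds carry strict structures whose Reeb flow is the geodesic flow (Section~\ref{sec:final}).

Both proofs start from one observation. The $(3,0)$-form $\Psi$ that measures strictness is holomorphic, and away from its kernel it determines the Nijenhuis tensor up to a Hermitian endomorphism $\nu$. On $6$-manifolds, Hermitian forms attached to the Nijenhuis tensor were studied by Bryant \cite{Bryant} and Verbitsky \cite{Verbitsky}. In dimension $7$, the kernel of $\Psi$ is a foliation of the cone by surfaces, and Stokes' theorem forces three of its transverse invariants to vanish. This is a singular version of the fact that exact symplectic foliations carry no foliation cycles; compare \cite{Sullivan}. We deduce that the K\"ahler nullity is a foliation with flat leaves. For this distribution under a curvature hypothesis, see \cite{Nagy}. A Liouville argument on the leaves then linearizes the structure.

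The models are patterned on the nonintegrable twistor structure of Eells and Salamon \cite{ES}. For $\alpha=0$ they are Sasakian sphere bundles of the kind considered in \cite{Yamazaki,BTF}.

\section{Cone conventions and the Nijenhuis tensor}\label{sec:cone}

Manifolds are smooth and connected, and repeated indices are summed. Let $M^{2n+1}$ be quasi-contact metric. We identify it with the slice $r=1$ of $C=M\times\R_{>0}$ and put
\[
G=\dd r^2+r^2g,\qquad E=r\partial_r,\qquad JE=\xi,\qquad JX=-\varphi X-\eta(X)E\quad(X\in TM).
\]
This $J$ is the negative of the one in \cite{CDN}, which makes no difference. The form $F=G(J\cdot,\cdot)$ satisfies $\iota_EF=r^2\eta$ and $\Lie_EF=2F$, so that
\begin{equation}\label{eq:F}
2F=\dd(r^2\eta)+\iota_E\dd F.
\end{equation}
The structure is strict when $\dd F\not\equiv0$.

Let $T=T^{1,0}C$. Unless stated otherwise, $X,Y,U$ are sections of $T$. We write $\langle\cdot,\cdot\rangle$ for the complex bilinear extension of $G$, and $(X,Y)=\langle X,\bar Y\rangle$. For a subbundle $W\subset T$, we put $W_\R=\{X+\bar X:X\in W\}$ and denote by $X_W$ the orthogonal projection of $X$ on $W$.

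The quasi-K\"ahler equation says that $\nabla_{\bar X}Y\in T$, where $\nabla$ is the Levi-Civita connection of $G$. Let $D$ be the Hermitian connection obtained by projecting $\nabla$ on $T$. Define
\begin{gather*}
\A(X,Y,U)=\langle\nabla_XY,U\rangle,\qquad \Psi(X,Y,U)=\cyc\A(X,Y,U),\\
N_X(Y,U)=\langle[Y,U],X\rangle.
\end{gather*}
We abbreviate $\A_X=\A(X,\cdot,\cdot)$ and $\Psi_X=\Psi(X,\cdot,\cdot)$. The tensor $\A$ represents $\nabla J$, and $\Psi$ is a $(3,0)$-form. Moreover, $N_X=\Psi_X-\A_X$, so the cyclic sum of $N$ is $2\Psi$.

In a unitary frame $(e_p)$ with coframe $(\theta^p)$, write $De_q=\omega^p_qe_p$, $N_p=N_{e_p}$ and $\Psi_p=\Psi_{e_p}$. Then
\begin{equation}\label{eq:structure}
\dd\theta^p=-\omega^p_q\wedge\theta^q-\overline{N_p},\qquad F=i\theta^p\wedge\bar\theta^p.
\end{equation}
Hence $\dd F=2i(\Psi-\bar\Psi)$. It follows that $\dd\Psi=\dd\bar\Psi$ is real and of type $(2,2)$, that is,
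\begin{equation}\label{eq:dPsi}
\partial\Psi=0,\qquad D_{\bar X}\Psi=0,\qquad
\dd\Psi=-\Psi_p\wedge\overline{N_p}=-N_p\wedge\overline{\Psi_p}.
\end{equation}

Let $Z=E^{1,0}$, so that $|Z|^2=r^2/2$. From $\nabla E=\Id$, $\nabla_EJ=0$ and $\Lie_E\Psi=2\Psi$ we obtain
\begin{equation}\label{eq:Euler}
D_XZ=X,\qquad (D_{\bar X}Z,Y)=-\overline{\A(X,Z,Y)},\qquad \A_Z=0,\qquad D_Z\Psi=-\Psi.
\end{equation}
Finally, at each point we put $K=\{X:\Psi_X=0\}$ and $H=K^\perp$.

\begin{proposition}\label{prop:nu}
At each point there is a unique Hermitian endomorphism $\nu$ of $H$ such that $N_X=\Psi_{\nu X}$ for $X\in H$. It satisfies
\begin{equation}\label{eq:nu}
\Psi(\nu X,Y,U)+\Psi(X,\nu Y,U)+\Psi(X,Y,\nu U)=2\Psi(X,Y,U)
\end{equation}
on $H$. Moreover, $\nu Z_H=Z_H$ and $N_{Z_K}=0$.
\end{proposition}

\begin{proof}
Regard $\Psi$ and $N$ as linear maps $T\to\Lambda^2T^*$. The last equality in \eqref{eq:dPsi} reads $\Psi N^*=N\Psi^*$. Since $H$ is the image of $\Psi^*$, the map $N$ sends $H$ into the image of $\Psi$. As $\Psi$ is injective on $H$, this defines $\nu$. The operator $\Psi\nu\Psi^*=N\Psi^*$ is self-adjoint, and hence so is $\nu$.

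The cyclic sum of $N$ is $2\Psi$. On $H$ this gives \eqref{eq:nu}. With one argument $k\in K$, it shows that $N_k$ vanishes on $H\times H$. Now $\A_Z=0$ reads $\Psi_{\nu Z_H}+N_{Z_K}=\Psi_{Z_H}$. Restriction to $H\times H$ gives $\nu Z_H=Z_H$, and then $N_{Z_K}=0$.
\end{proof}

\begin{lemma}\label{lem:zeros}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item If $M$ is strict, the zero set of $\Psi$ has Hausdorff codimension at least $2$.
\item Let $W\neq0$ be a locally defined subbundle of $T$ preserved by every $D_{\bar X}$. Then $Z_W$ does not vanish on any open set.
\end{enumerate}
\end{lemma}

\begin{proof}
By B\"ar's theorem \cite{Bar}, the zero set of a nontrivial solution of a generalized Dirac equation with smooth potential on a connected manifold has codimension at least $2$. By \eqref{eq:dPsi}, $\Psi$ solves such an equation, namely $(\bar\partial+\bar\partial^*)\Psi=0$ on $\Lambda^{0,*}\otimes\Lambda^{3,0}$. This proves (i).

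If $Z\perp W$ on an open set, a section $Y$ of $W$ satisfies $0=Y(Z,Y)=|Y|^2+(Z,D_{\bar Y}Y)=|Y|^2$. This proves (ii).
\end{proof}

Let $\Hh$ be the Hermitian form on the $(1,0)$-forms annihilating $K$ that corresponds to $\nu$. If $(e_p)$ is a unitary basis of $H$ with $\nu e_p=\nu_pe_p$, the matrix of $\Hh$ in the dual basis is $\operatorname{diag}(\nu_p)$.

\begin{lemma}\label{lem:basic}
On an open set where $\Psi\neq0$ and $K$ has constant rank, $K_\R$ is integrable. The tensors $\Psi$ and $\Hh$ and the function $|Z_H|^2$ are basic for this foliation. Furthermore, $Z_H\neq0$ on a dense subset.
\end{lemma}

\begin{proof}
The distribution $K_\R$ is the kernel of the closed form $\dd F$. In a basis as above,
\[
\dd\Psi=-\sum_p\nu_p\,\Psi_p\wedge\overline{\Psi_p}.
\]
Thus $K_\R$ annihilates both $\Psi$ and $\dd\Psi$, and these forms are basic. The $(1,0)$-forms annihilating $K$ are spanned by the forms $\Psi(X,Y,\cdot)$, so they admit local basic frames. The $\Psi_p$ are linearly independent. Therefore $\Hh$ is determined by $\Psi$ and $\dd\Psi$, and it is basic.

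Dilations preserve $K$, so $\zeta(Z)=\zeta(E)$ is basic for every basic $(1,0)$-form $\zeta$. Since $\nu Z_H=Z_H$, there is a form $\zeta_0$ with $\Hh(\zeta,\zeta_0)=\zeta(Z)$ for all $\zeta$, and any such form has $\Hh(\zeta_0,\zeta_0)=|Z_H|^2$. Hence $|Z_H|^2$ is basic. If $Z_H=0$ on an open set, then $\iota_E\dd F=0$ there, and \eqref{eq:F} gives the contradiction $\dd F=0$.
\end{proof}

\begin{lemma}\label{lem:Bianchi}
Suppose that $\nu$ extends to a smooth endomorphism of $T$ with $N_X=\Psi_{\nu X}$ for all $X$. Then
\begin{equation}\label{eq:Bianchi}
(D_{\nu X}\Psi)(Y_1,Y_2,Y_3)=-\cyc\Psi\bigl((D_{Y_1}\nu)X,Y_2,Y_3\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Differentiate the conjugate of the first equation in \eqref{eq:structure} and take the $(3,0)$-part. This gives
\[
\partial(N_X)(Y_1,Y_2,Y_3)=\cyc N_{D_{Y_1}X}(Y_2,Y_3).
\]
On the other hand, $\partial\Psi=0$ gives
\[
\partial(\Psi_U)(Y_1,Y_2,Y_3)=(D_U\Psi)(Y_1,Y_2,Y_3)+\cyc\Psi(D_{Y_1}U,Y_2,Y_3).
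\]
Take $U=\nu X$ and compare.
\end{proof}

\section{Sphere bundles over Riemann surfaces}\label{sec:models}

Let $\V$ be a Hermitian holomorphic bundle over a Riemann surface $\Sigma$, and let $\alpha$ be a holomorphic $1$-form with values in $\Lambda^2\V^*$. In this section $D$ denotes the Chern connection of $\V$ and its covariant exterior derivative, so that $D\alpha=0$. The construction below is natural, and hence applies to orbifolds as well.

Take a unitary frame of $\V$, with fibre coordinates $z^p$, and put
\begin{equation}\label{eq:model-theta}
\theta^p=Dz^p+\bar\alpha_{qp}\bar z^q,\qquad
\widehat R^p_s=(R^\V)^p_s+\alpha_{qs}\wedge\bar\alpha_{qp}.
\end{equation}
Define $J$ on $\V\setminus0$ by declaring the $\theta^p$ and the $(1,0)$-forms of $\Sigma$ to have type $(1,0)$. Set
\begin{equation}\label{eq:model-F}
F=i\theta^p\wedge\bar\theta^p-i(\widehat Rz,z),\qquad r^2=2|z|^2.
\end{equation}
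Condition \eqref{eq:admissible} says precisely that the $(1,1)$-form $F$ is positive.

\begin{proposition}\label{prop:model}
If \eqref{eq:admissible} holds, then $(\V\setminus0,J,F)$ is the cone over a quasi-contact metric structure on the sphere bundle $r=1$. The fibres are totally geodesic unit spheres. The contact form does not depend on $\alpha$, and the Reeb flow is scalar multiplication by $e^{it}$. The structure is strict if $\alpha\neq0$, and Sasakian if $\alpha=0$.
\end{proposition}

\begin{proof}
Let $E$ be the Euler field of the fibres and $G=F(\cdot,J\cdot)$. Then $\Lie_EJ=0$, $\Lie_EG=2G$ and $G(E,\cdot)=r\,\dd r$. Thus $(J,G)$ is the cone over an almost contact metric structure \cite[Lemma~8.1]{CDN}. Since $\alpha_{pq}$ is skew-symmetric, $\theta^p=0$ is the horizontal distribution of a real linear metric connection. Horizontal transport is therefore isometric on the fibres, which are consequently totally geodesic. The same skew-symmetry gives
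\[
\lambda:=\tfrac12\iota_EF=\Ima(\bar z^p\theta^p)=\Ima(\bar z^pDz^p).
\]
So $r^2\eta=2\lambda$ is independent of $\alpha$, and $\xi=JE$ generates the scalar circle action.

Differentiating \eqref{eq:model-theta} yields
\begin{equation}\label{eq:model-dtheta}
D\theta^p=\widehat R^p_sz^s-\bar\alpha_{qp}\wedge\bar\theta^q.
\end{equation}
Put $\beta=z^s\alpha_{sp}\wedge\theta^p$, which is a $(2,0)$-form. Then
\[
\dd(\bar z^p\theta^p)=-\theta^p\wedge\bar\theta^p+(\widehat Rz,z)-\beta+\bar\beta,
\]
whence
\begin{equation}\label{eq:model-lambda}
F=\dd\lambda+2\Ima\beta.
\end{equation}
Using \eqref{eq:model-theta} and \eqref{eq:model-dtheta} again, we find
\[
\dd\beta=-\alpha_{sp}\wedge\theta^s\wedge\theta^p+\tau+\bar\tau,\qquad
\tau=\bar z^q\alpha_{sp}\wedge\bar\alpha_{qs}\wedge\theta^p.
\]
Hence $\dd F=-2\Ima(\alpha_{sp}\wedge\theta^s\wedge\theta^p)$ has type $(3,0)+(0,3)$, which is the quasi-K\"ahler condition \cite[Lemma~2.2]{CDN}. This form vanishes identically only for $\alpha=0$. In that case $J$ is the complex structure of $\V$, and the cone is K\"ahler.
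\end{proof}

For example, take $\V=\mathcal O(-1)^{\oplus3}$ over $\C\mathrm P^1$, with its standard metric. The forms $\alpha$ then make up a space of dimension $3$, and \eqref{eq:admissible} holds when $\alpha$ is small. We also note that \eqref{eq:model-dtheta} and \eqref{eq:model-lambda} were obtained without using \eqref{eq:admissible}.

\section{The K\"ahler nullity in dimension 7}\label{sec:nullity}

In this section and the next, $M$ is a closed strict quasi-contact metric $7$-manifold. Let $C^\circ$ be the dense open set where $\Psi\neq0$, and let $M^\circ=M\cap C^\circ$. We put $a=|\Psi|$, where the product of three elements of a unitary coframe has norm $1$. The function $a$ is homogeneous of degree $-1$.

A nonzero $3$-form on $\C^4$ is decomposable, so $K$ is a line bundle over $C^\circ$. It is preserved by every $D_{\bar X}$. By Lemmas~\ref{lem:zeros} and~\ref{lem:basic}, both $Z_K$ and $Z_H$ are nonzero on a dense set. Proposition~\ref{prop:nu} then gives $N_k=0$ for all $k\in K$. We extend $\nu$ by the identity on $K$, so that Lemma~\ref{lem:Bianchi} applies.

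The next lemma will be used three times.

\begin{lemma}\label{lem:Stokes}
Let $f\geq0$ be a smooth function on $C^\circ$ that is constant along $K_\R$, homogeneous of degree $-4$, and bounded on $M^\circ$. Then $f=0$.
\end{lemma}

\begin{proof}
The form $\mu=if\,\Psi\wedge\bar\Psi$ is basic of top transverse degree, so it is closed. It is also invariant under dilations. Hence $\sigma=\iota_E\mu$ is a closed basic $5$-form.

Split $F=F_H+F_K$. The products of $\sigma$ with $F_H$ and with $\iota_E\dd F$ vanish, since they are $7$-forms annihilated by $K_\R$. By \eqref{eq:F}, at $r=1$ we have
\[
\dd r\wedge\sigma\wedge\dd\eta=2\,\dd r\wedge\sigma\wedge F_K=4|Z_H|^2\,\mu\wedge F_K.
\]
Thus on $M^\circ$ the form $\sigma\wedge\dd\eta$ is a nonzero constant multiple of $fa^2|Z_H|^2\vol_g$.

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[4,\infty)$. On $M$, put
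\begin{equation}\label{eq:cutoff}
\chi_j=\chi(4^ja^2),\qquad M_j=\{2^{-j}\leq a\leq2^{1-j}\}.
\end{equation}
The form $\dd\chi_j$ is supported in $M_j$, where $|\dd\chi_j|=O(2^j)$ and $|\sigma|=O(4^{-j})$. By Stokes' theorem,
\[
\int_M\chi_j\,\sigma\wedge\dd\eta=\pm\int_M\dd\chi_j\wedge\sigma\wedge\eta\longrightarrow0.
\]
So $f|Z_H|^2=0$, and $f=0$ by density.
\end{proof}

\begin{lemma}\label{lem:projection}
On $C^\circ$, the endomorphism $\nu$ is the orthogonal projection on a subbundle $V$ of rank $3$ that contains $K$ and $Z$.
\end{lemma}

\begin{proof}
The function $a^2\det\nu$ is the determinant of $\Hh$ in any basic frame whose exterior product is $\Psi$. It is therefore basic, and it is homogeneous of degree $-2$. Where $Z_H\neq0$, the eigenvalues of $\nu$ on $H$ are $1,\nu_1,\nu_2$, and \eqref{eq:nu} gives $\nu_1+\nu_2=1$. Each $a|\nu_i|$ is bounded by the norm of $N$, which is continuous on all of $M$. Lemma~\ref{lem:Stokes} thus applies to $(a^2\det\nu)^2$ and gives $\nu_1\nu_2=0$. The eigenvalues on $H$ are then $1,1,0$ on a dense set, and hence everywhere.
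\end{proof}

Choose local basic $(1,0)$-forms $\vartheta,\vartheta^1,\vartheta^2$ such that $\vartheta$ spans the kernel of $\Hh$, the other two are $\Hh$-orthonormal, and $\Psi=\vartheta\wedge\vartheta^1\wedge\vartheta^2$. The form $\vartheta$ is unique up to a factor of modulus one. From now on $\equiv$ denotes congruence modulo $\vartheta$, and $p,q,s$ range over $1,2,3$.

There is a unitary frame with $e_0\perp V$, $e_1,e_2\in V\cap H$ and $e_3\in K$, for which $\vartheta=a\theta^0$ and $\vartheta^i\equiv\theta^i$ for $i=1,2$. With $A=\theta^1\wedge\theta^2$, regarded as a section of $\Lambda^2V^*$, we have
\begin{equation}\label{eq:normal-form}
\Psi=\vartheta\wedge A,\qquad \A=\vartheta\otimes A,\qquad N_0=0,\qquad N_p=-A_{pq}\,\vartheta\wedge\theta^q.
\end{equation}
In particular, $V_\R$ is the K\"ahler nullity, that is, the set of real vectors $X$ with $\nabla_XJ=0$. Let $D^V$ be the connection on $V$ induced by $D$. We write $R^D$ and $R^V$ for the curvatures of $D$ and $D^V$.

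\begin{proposition}\label{prop:leaves}
The distribution $V_\R$ is integrable, and its leaves are flat K\"ahler manifolds, minimal in $C$, with Levi-Civita connection $D^V$. There is a $1$-form $\pi$, imaginary and closed on the leaves, such that
\begin{equation}\label{eq:pi}
\dd\vartheta=\pi\wedge\vartheta,\qquad D^VA+\pi\otimes A\equiv0.
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be the squared norm of the restriction of $\dd\vartheta$ to $V_\R$. It is independent of the choices made and homogeneous of degree $-4$. It is constant along $K_\R$, because $\dd\vartheta$ has basic coefficients in the frame $\vartheta,\vartheta^1,\vartheta^2$ and its conjugate. For real sections $X,Y$ of $V_\R$, the Riemannian curvature of $C$ satisfies
\[
[R(X,Y),J]=-\nabla_{[X,Y]}J.
\]
By \eqref{eq:normal-form}, the norm of the right-hand side is a constant multiple of $|\dd\vartheta(X,Y)|$. So $f$ is bounded on $M^\circ$, and $f=0$ by Lemma~\ref{lem:Stokes}. This proves integrability.

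On the leaves, \eqref{eq:structure} reduces to $\dd\theta^p=-\omega^p_q\wedge\theta^q$ and $\omega^0_p\wedge\theta^p=0$. The first equation shows that the leaves are K\"ahler, with Levi-Civita connection $D^V$. The second shows that the $\omega^0_p$ have type $(1,0)$ on the leaves, which are therefore minimal.

The form $\dd\vartheta$ is basic for $K_\R$ and has no $(0,2)$-part. Hence
\begin{equation}\label{eq:delta}
\dd\vartheta=\pi\wedge\vartheta+\delta\wedge\bar\vartheta,\qquad \delta=\delta_1\theta^1+\delta_2\theta^2,
\end{equation}
where $\delta_1,\delta_2$ are constant along $K_\R$. By \eqref{eq:structure},
\begin{equation}\label{eq:pi-c}
\pi\equiv\dd\log a-\omega^0_0+c,\qquad c=\omega^0_p(e_0)\,\theta^p.
\end{equation}
For $X\in V$ we have $(D_Y\nu)X=\theta^0(D_YX)e_0$. So \eqref{eq:Bianchi} gives
\[
(D_X\Psi)(e_0,e_1,e_2)=-a\,c(X),\qquad (D_X\Psi)(e_0,e_i,e_3)=0\quad(i=1,2).
\]
We also have $D_{\bar X}\Psi=0$ for all $X\in T$. Since
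\[
(D\Psi)(e_0,e_1,e_2)=a(\dd\log a-\omega^0_0-\omega^1_1-\omega^2_2),
\]
these equations say that
\begin{equation}\label{eq:trace}
\pi\equiv\omega^1_1+\omega^2_2,\qquad \omega^1_3\equiv\omega^2_3\equiv0.
\end{equation}
This is the second formula in \eqref{eq:pi}, and it shows that $\pi$ is imaginary on the leaves.

Differentiating \eqref{eq:delta} and contracting with $e_0$ gives $\dd\pi=\delta\wedge\bar\delta$ on the leaves. By \eqref{eq:trace}, it follows that on the leaves
\[
(R^D)^1_1+(R^D)^2_2=\delta\wedge\bar\delta+\omega^0_1\wedge\overline{\omega^0_1}+\omega^0_2\wedge\overline{\omega^0_2}.
\]
The forms $\delta,\omega^0_1,\omega^0_2$ all have type $(1,0)$ there, so the three terms have the same sign. Thus $|\delta|^2$ is bounded on $M^\circ$ in terms of $R^D$. This function is independent of choices and homogeneous of degree $-2$. Lemma~\ref{lem:Stokes}, applied to $|\delta|^4$, gives $\delta=0$. Hence $\dd\vartheta=\pi\wedge\vartheta$, and $\pi$ is closed on the leaves.

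By \eqref{eq:trace}, the curvature of a leaf preserves $V\cap H$ and $K$, and has zero trace on $V\cap H$. It annihilates $Z$, because $D^VZ=\theta^pe_p$ on the leaves by \eqref{eq:Euler}. So it annihilates $Z_H$ and $Z_K$. A traceless skew-Hermitian endomorphism of $\C^2$ with nonzero kernel vanishes. The curvature is therefore zero wherever $Z_H$ and $Z_K$ are nonzero, and hence everywhere.
\end{proof}

\section{The classification}\label{sec:classification}

We keep the notation of Section~\ref{sec:nullity}. From now on, leaves are those of $V_\R$, and $\dd^V$ is the covariant exterior derivative of $D^V$. Since $E$ is tangent to the leaves, they are cones over the leaves of a foliation of $M^\circ$. By Proposition~\ref{prop:leaves}, the form $i\vartheta\wedge\bar\vartheta$ is closed, and so it defines an invariant transverse measure. We do not know yet that the leaves are complete.

\begin{proposition}\label{prop:Liouville}
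One has $\iota_XR^V=0$ for every $X\in V_\R$.
\end{proposition}

\begin{proof}
Since the leaves are flat, $R^V\equiv\bar\vartheta\wedge\rho$, where $\rho$ is an $\operatorname{End}(V)$-valued $1$-form along the leaves. As $R^V$ is skew-Hermitian, it suffices to prove that $\rho=0$.

By \eqref{eq:structure} and \eqref{eq:normal-form},
\begin{equation}\label{eq:dVtheta}
\dd^V\theta^p=-\omega^p_0\wedge\theta^0+\bar A_{pq}\,\bar\vartheta\wedge\bar\theta^q.
\end{equation}
Apply $\dd^V$ and reduce modulo $\vartheta$. The first term on the right contributes nothing, since $\dd\vartheta\equiv0$. Neither does the second, because $D^V\bar A+\bar\pi\otimes\bar A$ is a multiple of $\bar\vartheta$ and $\bar\vartheta\wedge\dd^V\bar\theta^q\equiv0$. Hence $\rho^p_q\wedge\theta^q=0$ on the leaves, and $\rho$ has type $(1,0)$.

The identity $\dd^VR^V=0$ gives $\dd^V\rho+\bar\pi\wedge\rho=0$ on the leaves. On a small piece of a leaf, choose a parallel unitary frame and multiply $\rho$ by a function of modulus one to remove $\pi$. Then $\rho$ becomes a closed $(1,0)$-form. Its coefficients in flat coordinates are therefore holomorphic, and $\log|\rho|^2$ is subharmonic on the leaves.

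The function $t=r^2|\rho|^2$ is invariant under dilations. Put $w=\log(1+t)$, and let $\Delta$ be the Laplacian along the leaves. These are flat cones of real dimension $6$, so $\Delta\log r^2=8/r^2$. Since $w$ is a convex increasing function of $\log t$,
\begin{equation}\label{eq:subharmonic}
\Delta w\geq\frac{8t}{1+t}\qquad\text{on }M^\circ.
\end{equation}
This also holds where $t=0$, since $w$ has a minimum there.

For dilation-invariant functions, $\Delta$ is the Laplacian of the leaves in $M^\circ$. The measure $a^2\vol_g$ is locally the product of their volume with $i\vartheta\wedge\bar\vartheta$. Thus, for the cutoffs \eqref{eq:cutoff},
\begin{equation}\label{eq:parts}
\int_M\chi_j\,(\Delta w)\,a^2\vol_g=\int_{M_j}w\,(\Delta\chi_j)\,a^2\vol_g.
\end{equation}
The leaves are minimal and $a^2$ is smooth on $M$. Hence $\Delta(a^2)$ is bounded, and $|\Delta\chi_j|=O(4^j)$.

Next, regard $\A$ as a map $T\to\Lambda^2T^*$. Then $a^2(\Id-\nu)=\A^*\A$ is smooth on all of $C$. So $D\nu$, and with it $R^V$ and $t$, is bounded on $M^\circ$ by a constant times a negative power of $a$. This gives $w=O(j)$ on $M_j$.

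The right-hand side of \eqref{eq:parts} is therefore $O(j\vol M_j)$. Since $\sum_j\vol M_j<\infty$, this tends to zero along a subsequence. Now \eqref{eq:subharmonic} gives $t=0$.
\end{proof}

We state the next lemma in a form that also applies at the zeros of $\Psi$.

\begin{lemma}\label{lem:local-model}
On an open subset of $C$, let $V=\ker\theta^0\subset T$ be a smooth subbundle of rank $3$ containing $Z$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item $\dd\theta^0\wedge\theta^0=0$;
\item $\iota_XR^V=0$ for all $X\in V_\R$;
\item $\A$ is a section of $\theta^0\otimes\Lambda^2V^*$ and $\dd^V\A=0$.
\end{enumerate}
Then the local leaf space of $V_\R$ is a Riemann surface $\Sigma$, and $(V,D^V,\A)$ is the pullback of a Hermitian holomorphic bundle $\V\to\Sigma$, its Chern connection and a holomorphic form $\alpha$. The section $Z$ defines a local diffeomorphism into $\V\setminus0$ that carries $(E,J,F)$ to the corresponding tensors of Section~\ref{sec:models}.
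\end{lemma}

\begin{proof}
By (a), $V_\R$ is integrable and the line spanned by $\theta^0$ descends to the leaf space, where it defines a complex structure. By (b), the bundle $V$ and its connection descend. Any unitary connection over a Riemann surface is the Chern connection of a holomorphic structure. By (c), $\A$ descends to a holomorphic form $\alpha$.

Write $Z=z^pe_p$. The first two equations in \eqref{eq:Euler} say that $\theta^p=Dz^p+\bar\alpha_{qp}\bar z^q$, as in \eqref{eq:model-theta}. So $Z$ is a local diffeomorphism preserving $J$ and $E$, and $\iota_EF=2\lambda$. By \eqref{eq:F} and \eqref{eq:model-lambda}, both $F$ and the form \eqref{eq:model-F} equal the $(1,1)$-part of $\dd\lambda$.
\end{proof}

On $C^\circ$, conditions (a) and (c) follow from \eqref{eq:normal-form} and \eqref{eq:pi}, while (b) is Proposition~\ref{prop:Liouville}.

\begin{proposition}\label{prop:extension}
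The bundle $V$ extends smoothly to all of $C$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local-model}, $\widehat R=-Q\,\vartheta\wedge\bar\vartheta$, where $Q$ is a Hermitian endomorphism of $V$ that is parallel along the leaves. Comparing \eqref{eq:structure} with \eqref{eq:model-F} gives
\[
a^{-2}=(QZ,Z).
\]
Thus $a$ has a positive lower bound on each leaf in $M^\circ$. Such a leaf lies in a compact subset of $M^\circ$, and so it is complete. It has constant curvature $1$, and its universal cover is $S^5$. In a parallel frame on this cover, $Z$ runs through the whole sphere $|Z|^2=1/2$. In particular, $Q$ is positive definite.

The forms $\omega^0_p$ have type $(1,0)$ by (a). Comparing \eqref{eq:dVtheta} with \eqref{eq:model-dtheta} gives $\omega^p_0\wedge\theta^0=a^2(QZ)^p\,\theta^0\wedge\bar\theta^0$. Hence
\begin{equation}\label{eq:second-form}
\omega^0_p=c(e_p)\,\theta^0,\qquad c(X)=\frac{(X,QZ)}{(QZ,Z)}\quad(X\in V).
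\end{equation}
On the leaves, therefore, $\omega^0_p=0$ and $c=\partial\log(QZ,Z)$. By \eqref{eq:pi-c} it follows that, on the leaves,
\[
(R^D)^0_0=\dd\omega^0_0=\bar\partial\partial\log(QZ,Z).
\]

Let $\ell$ and $L$ be the smallest and largest eigenvalues of $Q$ on a leaf. Choose a point of this leaf in $M$ where $Z$ is an $\ell$-eigenvector, and a unit $L$-eigenvector $X\perp Z$. At that point,
\[
|(R^D)^0_0(X,\bar X)|=2L/\ell.
\]
Since $M$ is compact, $L/\ell$ is bounded independently of the leaf. By \eqref{eq:second-form}, $D\nu$ is then bounded on $M^\circ$.

By Lemma~\ref{lem:zeros}, almost every coordinate line in a chart misses the zero set of $\Psi$. So the projection $\nu$ belongs to $W^{1,\infty}_{\mathrm{loc}}(C)$, and it has a locally Lipschitz extension. Locally we can write $V=\ker(\phi^0+u_p\phi^p)$, where $(\phi^0,\dots,\phi^3)$ is a smooth coframe and the $u_p$ are Lipschitz. The condition $D_{\bar X}V\subset V$ holds almost everywhere. It expresses $\bar\partial u_p$ as a quadratic polynomial in $u_1,u_2,u_3$ with smooth coefficients. The operator $\bar\partial$ on functions has injective symbol, so elliptic regularity shows that the $u_p$ are smooth.
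\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One implication is Proposition~\ref{prop:model}. For the other, let $M$ be strict. By Proposition~\ref{prop:extension} and continuity, the hypotheses of Lemma~\ref{lem:local-model} hold on all of $C$. We obtain a foliation of the closed manifold $M$ whose leaves have constant curvature $1$. The leaves are complete, so they have the form $S^5/\Gamma$ with $\Gamma$ finite.

By the local Reeb stability theorem \cite{MM}, each leaf has a saturated neighbourhood $(\mathbb D\times S^5)/\Gamma$. Here $\mathbb D$ is a disc on which $\Gamma$ acts through the holonomy. The leaves of $\mathbb D\times S^5$ are simply connected, so $(V,D^V,\A)$ descends to data $(\V,\alpha)$ over $\mathbb D$, on which $\Gamma$ acts by automorphisms. The map $Z$ of Lemma~\ref{lem:local-model} is a local isometry from each leaf to the corresponding sphere in $\V$, and hence an isometry. It thus identifies the cone over $\mathbb D\times S^5$ equivariantly with $\V\setminus0$.

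These identifications are canonical, so they are compatible charts for an orbibundle $\V$ over the leaf space $\Sigma$. The local groups act freely on the spheres. Positivity of $F$ gives \eqref{eq:admissible}, and $\alpha\neq0$ because $M$ is strict.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:topology}]
Assertion (i) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:model}. For (ii), observe that $(\Sigma,\V,t\alpha)$ is admissible for $0\leq t\leq1$. The fibres of $M\to\Sigma$ are canonically oriented rational homology $5$-spheres, and the space underlying $\Sigma$ is a closed oriented surface. The rational Leray spectral sequence therefore degenerates for degree reasons, which gives (iii).
\end{proof}

\section{First integrals of the Reeb flow}\label{sec:integrals}

We return to arbitrary dimension. The exceptional role of dimension $5$ comes from the following fact, which can also be extracted from the classification in \cite{SK}. We give a direct proof, using a criterion for closed orbits that appears in \cite{DK}.

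\begin{lemma}\label{lem:weights}
Let a complex semisimple Lie algebra act faithfully and irreducibly on $W$, preserving a nonzero $3$-form. If every invariant polynomial on $W^*$ is constant, then $\dim W=3$.
\end{lemma}

\begin{proof}
Suppose that $W^*$ has distinct weights $\mu_1,\dots,\mu_k$ whose sum is zero and no two of which differ by a root. Take a Hermitian product invariant under a compact real form, and let $v$ be a sum of unit weight vectors for these weights. Then $(xv,v)=0$ for every $x$ in the Lie algebra. By the Kempf--Ness theorem \cite{KN}, the orbit of $v$ is closed, and so an invariant polynomial separates it from $0$. It therefore suffices to find such weights when $\dim W\neq3$. If $0$ is a weight, we take it alone.

Otherwise, write $W^*$ as a tensor product of irreducible modules of the simple ideals. Since $(W^*)^{\otimes3}$ contains an invariant, the highest weight of each factor has order $1$ or $3$ modulo the root lattice. A factor of order $1$ has the weight $0$, and we choose in it the triple $(0,0,0)$. A factor of order $3$ has type $A_{3l-1}$ or $E_6$. Its weights include those of $\Lambda^l\C^{3l}$, of $\C^{27}$, or of the dual of one of these. Among them we choose a triple $(\epsilon_1,\epsilon_2,\epsilon_3)$ with sum zero. If roots have squared length $2$, then $|\epsilon_i-\epsilon_j|^2$ equals $2l$ or $4$, respectively.

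Add the triples of all the factors. The resulting three weights have the required properties, unless there is exactly one factor of order $3$ and it has type $A_2$. In that case, if this factor has dimension greater than $3$, it also has the weights $-2\epsilon_i$, and we use these instead. If it has dimension $3$, there is another factor. Its weights include the short roots, and we replace its triple by $(\beta,-\beta,0)$ for a short root $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integrals}]
Suppose that $M$ is strict and that its smooth first integrals are constant. Let $m=n+1\geq4$ be the rank of $T$.

\smallskip
\emph{Step 1: adapted frames.}
Since $\xi=i(Z-\bar Z)$, equations \eqref{eq:dPsi} and \eqref{eq:Euler} give
\begin{equation}\label{eq:Reeb}
D_\xi\Psi=-i\Psi,\qquad D_\xi Z=iZ.
\end{equation}
Let $\mathrm U(m)\times\mathrm U(1)$ act on pairs consisting of a $3$-form and a vector of $\C^m$, where the second factor multiplies the form. By \eqref{eq:Reeb}, every real invariant polynomial, evaluated on $(\Psi,Z)$, is a smooth first integral on $M$. It is therefore constant. Such polynomials separate orbits. Hence there is a fixed pair $(\Psi_0,Z_0)$, and there are smooth local unitary frames on $C$ in which
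\[
\Psi=u\Psi_0,\qquad Z=rZ_0,
\]
with $u$ a nowhere vanishing function.

Let $\mathfrak s\subset\mathfrak{gl}(m,\C)$ be the annihilator of $\Psi_0$, and put $\mathfrak g=\mathfrak s+\C\Id$. In these frames, \eqref{eq:dPsi} says that the connection matrix satisfies $\omega(\bar X)\in\mathfrak g$. So every nonzero $\mathfrak s$-invariant subspace $W_0\subset\C^m$ defines a local subbundle $W$ preserved by all $D_{\bar X}$. The ratio $|Z_W|/|Z|$ is constant, and it is positive by Lemma~\ref{lem:zeros}.

The kernel of $\Psi_0$ is invariant. By Lemma~\ref{lem:basic}, $|Z_H|^2$ is constant along $K$. It is also a positive constant multiple of $r^2$, so $0=Z_K(r^2)=2|Z_K|^2$. This forces $K=0$. Thus $\nu$ is a smooth Hermitian endomorphism of $T$, with $\nu Z=Z$ and $\nu-\frac23\Id\in\mathfrak s$.

\smallskip
\emph{Step 2: every nonzero invariant subbundle $W$ contains $Z$, and $\nu=0$ on $W^\perp$.}
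By Lemma~\ref{lem:Bianchi}, the endomorphism $Y\mapsto\omega(\nu X)Y-(D_Y\nu)X$ belongs to $\mathfrak g$ for each $X$. Hence
\begin{equation}\label{eq:W}
D_{\nu X}Y-(D_Y\nu)X\in W\qquad\text{for all sections $Y$ of $W$.}
\end{equation}
The endomorphism $\nu$ preserves $W$ and $W^\perp$, so it fixes $Z_W$ and $X=Z-Z_W$. In particular, $\A_X=0$ and $D_{\bar X}Z=0$. Therefore $D_{\bar X}X=-D_{\bar X}Z_W\in W$.

The vector $(D_Y\nu)X=(\Id-\nu)D_YX$ is orthogonal to $X$. So \eqref{eq:W}, with $Y=Z_W$, gives $(D_XZ_W,X)=0$. Using $D_XZ=X$, we obtain
\[
X|X|^2=(D_XX,X)+(X,D_{\bar X}X)=|X|^2.
\]
On the other hand, $|X|^2=b|Z|^2$ for a constant $b<1$, and $X|Z|^2=(X,Z)=|X|^2$. Hence $(1-b)|X|^2=0$, and $Z\in W$.

Now take any $X\in W^\perp$ and put $Y=Z$ in \eqref{eq:W}. This gives $(\nu X,X)=((D_Z\nu)X,X)$. Dilation invariance gives $D_E\nu=0$, so $(D_Z\nu)^*=D_{\bar Z}\nu=-D_Z\nu$. Thus $(\nu X,X)$ is both real and imaginary, and $\nu=0$ on $W^\perp$.

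It follows that there is a smallest nonzero invariant subspace $W_0$. It is irreducible and depends only on the line $\C\Psi_0$, so it defines a global subbundle $W$.

\smallskip
\emph{Step 3: the restriction of $\Psi$ to $W$ vanishes.}
In an adapted frame, $D_XZ=X$ reads
\[
X=X(r)Z_0-r\,\omega(\bar X)^*Z_0.
\]
So the adjoints of the elements of $\mathfrak g$ map $Z_0$ onto $\C^m$. The same holds for $\mathfrak s$, since it contains the Hermitian element $\nu-\frac23\Id$, which sends $Z_0$ to $Z_0/3$. Equivalently, the connected group with Lie algebra $\mathfrak s$ has an open orbit in $(\C^m)^*$. It then has an open orbit in the quotient $W_0^*$, and every invariant polynomial on $W_0^*$ is constant.

Suppose that $\Psi_0|_{W_0}\neq0$. The image of $\mathfrak s$ in $\mathfrak{gl}(W_0)$ acts irreducibly and contains no nonzero scalar, so it is semisimple. Lemma~\ref{lem:weights} gives $\dim W_0=3$. Then
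\[
\{X\in\C^m:\Psi_0(X,W_0,W_0)=0\}
\]
is an invariant complement of $W_0$. It is nonzero because $m\geq4$, which contradicts Step~2.

\smallskip
\emph{Step 4: the Reeb flow preserves a metric.}
We have $\A(X,Z,Y)=\Psi(X-\nu X,Z,Y)$. This vanishes for $X,Y\in W$ by Step~3. It also vanishes for $Y\in W^\perp$ and all $X$, by \eqref{eq:nu} with $\nu Z=Z$ and $\nu Y=0$. Hence the real endomorphism $BX=(\nabla_XJ)E$ vanishes on $W_\R$ and takes values in $W_\R$.

For a real vector field $X$,
\[
[\xi,X]=\nabla_\xi X-JX-BX.
\]
Here $\nabla_\xi=D_\xi$ preserves $W$ by \eqref{eq:Reeb}. So the flow of $\xi$ preserves $W_\R$, and it acts isometrically on $W_\R$ and on $TC/W_\R$. The flow also preserves $\dd(r^2\eta)$. By \eqref{eq:F} and Step~3, this form equals $2F$ on $W_\R$, and is thus nondegenerate there. The orthogonal of $W_\R$ with respect to it is an invariant complement, isomorphic to $TC/W_\R$. Consequently the flow preserves a Riemannian metric on $C$, and hence one on $M$.

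The closure of the flow in the isometry group of this metric is a torus preserving $\eta$. It cannot act transitively, since an invariant $1$-form on a torus is closed. Averaging a function that separates two orbits gives a nonconstant smooth first integral. This contradiction proves the theorem.
\end{proof}

\section{Final remarks}\label{sec:final}

We first show that Theorem~\ref{thm:integrals} fails in dimension $5$. Choose left-invariant complex forms on $\mathrm{PSL}_2(\C)$ with
\[
\dd\theta_0=\theta_+\wedge\theta_-,\qquad \dd\theta_\pm=\pm\theta_0\wedge\theta_\pm.
\]
Let $M=\Gamma\backslash\mathrm{PSL}_2(\C)/\mathrm U(1)$ be the unit tangent bundle of a closed oriented hyperbolic $3$-manifold. The real forms defined by
\[
\eta=2\Rea\theta_0,\qquad \omega+i\kappa=\theta_+\wedge\theta_-,\qquad \sigma_\pm=\tfrac i2\,\theta_\pm\wedge\bar\theta_\pm
\]
descend to $M$. They satisfy $\dd\eta=2\omega$, $\dd\kappa=0$ and $\dd\sigma_\pm=\pm\eta\wedge\sigma_\pm$. Up to a constant time change, the Reeb flow of $\eta$ is the geodesic flow. For $\varepsilon=\pm1$, put
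\[
\beta=\tfrac12\omega+\tfrac32\kappa+\varepsilon\sqrt2\,(\sigma_+-\sigma_-),\qquad
\beta'=\varepsilon\sqrt2\,(\sigma_++\sigma_-),\qquad \Phi=\omega-\beta.
\]
Then $\dd\Phi=-\eta\wedge\beta'$. With $v=\sigma_+\wedge\sigma_-$ we have $\omega^2=\kappa^2=2v$. Hence $\beta,\beta',\Phi$ have pairwise zero products, and
\[
\beta^2=\Phi^2=v,\qquad(\beta')^2=4v.
\]
So there is a complex structure $\varphi$ on $\ker\eta$ for which $2\beta+i\beta'$ has type $(2,0)$, and $\Phi(\varphi\cdot,\cdot)$ is a definite Hermitian form.

The linear substitution $(\theta_+,\theta_-)\mapsto(\theta_-,-\theta_+)$ carries the triple $(\beta,\beta',\Phi)$ for $\varepsilon$ to the triple $(\beta,-\beta',\Phi)$ for $-\varepsilon$. The Hermitian form is therefore positive for one of the two signs. For that sign, extend $\varphi$ by $\varphi\xi=0$ and set $g=\Phi(\varphi\cdot,\cdot)+\eta\otimes\eta$. On $\ker\eta$, the form $\dd\eta-2\Phi=2\beta$ is nonzero and $\varphi$-anti-invariant, $\dd\Phi$ vanishes, and
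\[
\iota_\xi\dd\Phi=-\beta'=2\beta(\varphi\cdot,\cdot).
\]
By \cite[Proposition~2.4]{CDN}, these conditions make the structure quasi-contact metric. It is strict, and its Reeb flow is Anosov.

\medskip

We have not classified the strict structures in dimensions $9$ and higher, nor the complete noncompact ones. The proof of Theorem~\ref{thm:main} uses the decomposability of $\Psi$ on the regular set, which is automatic in dimension $7$ but not beyond. Proposition~\ref{prop:model} holds for bundles of any rank, and the manifolds it produces have $b_2\neq0$. Corollary~\ref{cor:topology} thus suggests the following question.
\begin{quote}
\emph{Is every closed quasi-contact metric manifold of dimension at least $9$ with $b_2=0$ contact metric?}
\end{quote}

\begin{thebibliography}{99}

\bibitem{Bar}
C.~B\"ar, \emph{On nodal sets for Dirac and Laplace operators}, Comm. Math. Phys. \textbf{188} (1997), 709--721.

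\bibitem{BTF}
C.~P. Boyer and C.~W. T{\o}nnesen-Friedman, \emph{Sasakian geometry on sphere bundles}, arXiv:2007.10236.

\bibitem{Bryant}
R.~L. Bryant, \emph{On the geometry of almost complex $6$-manifolds}, Asian J. Math. \textbf{10} (2006), 561--605.

\bibitem{CDN}
B.~Cappelletti-Montano and A.~De Nicola, \emph{Quasi-contact metric structures from Sasaki-Einstein metrics}, arXiv:2610.02073.

\bibitem{DK}
J.~Dadok and V.~Kac, \emph{Polar representations}, J. Algebra \textbf{92} (1985), 504--524.

\bibitem{DNDY}
A.~De Nicola, G.~Dileo and I.~Yudin, \emph{On nearly Sasakian and nearly cosymplectic manifolds}, Ann. Mat. Pura Appl. \textbf{197} (2018), 127--138.

\bibitem{ES}
J.~Eells and S.~Salamon, \emph{Twistorial construction of harmonic maps of surfaces into four-manifolds}, Ann. Scuola Norm. Sup. Pisa \textbf{12} (1985), 589--640.

\bibitem{HM}
R.~Hojati and F.~Malek, \emph{Quasi contact metric manifolds with constant sectional curvature}, Tokyo J. Math. \textbf{41} (2018), 515--525.

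\bibitem{KN}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem{KPS}
J.~H. Kim, J.~H. Park and K.~Sekigawa, \emph{A generalization of contact metric manifolds}, Balkan J. Geom. Appl. \textbf{19} (2014), no.~2, 94--105.

\bibitem{MM}
I.~Moerdijk and J.~Mr\v{c}un, \emph{Introduction to foliations and Lie groupoids}, Cambridge University Press, 2003.

\bibitem{Nagy}
P.-A. Nagy, \emph{Torsion in almost K\"ahler geometry}, arXiv:math/0301069.

\bibitem{SK}
M.~Sato and T.~Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977), 1--155.

\bibitem{Sullivan}
D.~Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976), 225--255.

\bibitem{Tashiro}
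Y.~Tashiro, \emph{On contact structure of hypersurfaces in complex manifolds, I, II}, T\^ohoku Math. J. \textbf{15} (1963), 62--78 and 167--175.

\bibitem{Verbitsky}
M.~Verbitsky, \emph{An intrinsic volume functional on almost complex $6$-manifolds and nearly K\"ahler geometry}, Pacific J. Math. \textbf{235} (2008), 323--344.

\bibitem{Yamazaki}
T.~Yamazaki, \emph{A construction of K-contact manifolds by a fiber join}, Tohoku Math. J. \textbf{51} (1999), 433--446.

\end{thebibliography}
\end{document}
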